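# Optimal strong approximation and purity over the function field of a complex algebraic curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over the function field of a complex curve, we bound the height of an integral point that lies in a given class modulo a divisor $N$ and avoids a closed subset of codimension 2. On a homogeneous space of a semisimple group, the general class lifts at the height predicted by counting dimensions, up to an additive constant, and every class lifts at height linear in $\deg N$. On a smooth affine complete intersection of low degree we find the exact exponent for the general class. For hypersurfaces of low degree $d$, every class lifts at height $d\deg N+O(1)$, and the factor $d$ is best possible.

## 1. Introduction

Strong approximation says that congruence classes on a variety lift to integral points. It does not say how large the lifts must be.

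Over number fields, Gorodnik and Nevo [GN] gave polynomial bounds for homogeneous varieties. For $\mathrm{SL}_n(\mathbf Z/q)$ with $q$ squarefree, almost all classes lift with the exponent $1+1/n$ predicted by Sarnak [AB, JK], whereas the exponent for all classes and all moduli is $2$ [KV]. Optimal exponents for quadrics in at least five variables are due to Sardari [Sa], and over $\mathbf F_q[t]$ to Sardari and Zargar [SZ].

Let now $K$ be the function field of a smooth projective complex curve $\Gamma$ of genus $g$. Let $S$ be a non-empty finite set of places and $\Gamma^\circ=\Gamma\setminus S$. Strong approximation off $S$ was proved by Colliot-Thélène [CT] for homogeneous spaces of semisimple groups, and by Chen and Zhu [CZ] for affine complete intersections with $\sum d_i^2\le n$. Boughattas [Bo, Théorèmes 1.5 and 1.7] proved *purity* in both cases: the property survives the removal of a closed subset of codimension 2. These theorems give no height bounds. We make both purity theorems quantitative.

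Let $X\subset\mathbf P^n_K$ be a smooth geometrically integral quasi-projective variety of dimension $m\geq1$. The *height* $h(x)$ of $x\in\mathbf P^n(K)$ is the degree of the corresponding map $\Gamma\to\mathbf P^n_{\mathbf C}$. A *model* of $X$ is a smooth separated $\Gamma^\circ$-scheme $\mathscr X$ of finite type, with irreducible fibres and generic fibre $X$. Its sections are the *integral points*. Fix a model and a closed subset $\mathscr Z\subset\mathscr X$ of codimension at least 2, and put $\mathscr U=\mathscr X\setminus\mathscr Z$. For an effective divisor $N$ on $\Gamma^\circ$, the sections over the finite scheme $N$ form a smooth irreducible variety $\mathscr X(N)$ of dimension $m\deg N$.

**Definition 1.1.** We write $h_{\rm gen}(N)$, resp. $h_{\rm all}(N)$, for the least $h$ such that the integral points of $\mathscr U$ of height at most $h$ reduce to a Zariski dense subset of $\mathscr U(N)$, resp. to all of $\mathscr U(N)$.

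If $Z\subset X$ has codimension at least 2, every non-empty open set of adelic points of $X\setminus Z$ off $S$ contains $\prod_{v\notin S}\mathscr U(\mathscr O_v)$ for some $(\mathscr X,\mathscr Z)$, obtained by repeated dilatations along finitely many local points. So purity already follows from the finiteness of $h_{\rm all}(0)$ for all $(\mathscr X,\mathscr Z)$.

**Question 1.2.** How fast do $h_{\rm gen}(N)$ and $h_{\rm all}(N)$ grow?

Suppose first that $X$ is an orbit of a connected semisimple $K$-group $G$ acting linearly on $\mathbf P^n_K$. Every homogeneous space of $G$ is of this form. Let $\mathfrak g$ be the Lie algebra of $G$, and $\mathfrak g_x$ that of the stabilizer of $x$. Call a family $M$ of integral points of $\mathscr X$ *$r$-large* if, for every $x\in M$ and every Lie $K$-subalgebra $\mathfrak p\supset\mathfrak g_x$, the map
$$T_xM\to T_xX=\mathfrak g/\mathfrak g_x\to\mathfrak g/\mathfrak p$$
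has complex rank at least $r\dim_K\mathfrak g/\mathfrak p$. This is the pigeonhole condition for $X$ and its infinitesimal quotients. Let $\beta(r)$ be the least $h$ for which there is an $r$-large family of points of height at most $h$. If $\mathfrak g_x$ is geometrically a maximal subalgebra, $\beta(r)$ is simply the least $h$ for which the integral points of height at most $h$ have dimension at least $mr$.

**Theorem 1.3.** *For such a homogeneous space there are a constant $C$ and a finite set $T\subset\Gamma^\circ$ with the following properties.*

1. *For every $N$, one has $\beta(\deg N)\le h_{\rm gen}(N)\le\beta(\deg N)+C$.*
2. *If $N$ is prime to $T$ and $k\ge0$, the classes of $\mathscr U(N)$ with no lift to $\mathscr U$ of height at most $\beta(\deg N)+C(k+1)$ lie in a closed subset of codimension greater than $k$.*
3. *If $N$ is prime to $T$, then $h_{\rm all}(N)\le C(\deg N+1)$.*

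**Corollary 1.4.** *Let $G\subset\mathrm{SL}(V)$ be a simple simply connected complex group, and give $\mathscr X=G\times\Gamma^\circ$ the height of matrices. Let $\alpha$ be the maximum of $\langle2\rho,\lambda\rangle/\|\lambda\|$ over non-zero dominant cocharacters, where $2\rho$ is the sum of the positive roots and $\|\lambda\|$ is the largest weight of $\lambda$ on $V$. Then*
$$h_{\rm gen}(N)=\frac{\dim G}{\alpha}\deg N+O(1),\qquad h_{\rm all}(N)\le\frac{2\dim G}{\alpha}\deg N+O(1).$$
*For $\mathrm{SL}_n$ in its standard representation, $\dim G/\alpha=1+1/n$.*

Next let $\overline X\subset\mathbf P^n_K$ be a smooth complete intersection of multidegree $(d_1,\dots,d_c)$, with $c\ge1$ and $d_i\ge2$. Let $D=\overline X\cap\{x_0=0\}$ be a smooth hyperplane section, and $X=\overline X\setminus D$. Put
$$\iota=n-\sum d_i,\qquad \delta=\sum(d_i-1),\qquad\text{so that}\quad m=\iota+\delta.$$
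We assume:

**(WA)** $\overline X$ satisfies weak approximation at the places outside $S$.

This holds throughout the range $\sum d_i^2\le n$ of [Bo], by [dJS] (see [Ha, Corollary 4.8]). For $\iota\geq1$, it also holds for quadrics, and whenever $\overline X$ has good reduction outside $S$ [HT1]. A proof for all rationally connected varieties, by Starr and Tian, is reported in [XX]; we do not use it.

**Theorem 1.5.** *Assume $\iota\ge1$ and (WA). Then*
$$h_{\rm gen}(N)=\frac m\iota\deg N+O(1).$$
*Moreover $h_{\rm all}(N)\le C(\deg N+1)$ for $N$ prime to a fixed finite set of places.*

The condition $\iota\geq1$ is necessary, by (4.3) below.

**Theorem 1.6.** *Under the same assumptions, the following hold for $N$ prime to a fixed finite set of places.*

1. *One always has $h_{\rm all}(N)\ge2\deg N-O(1)$.*
2. *If $\delta<\iota$, which is the case when $\sum d_i^2\le n$, then $h_{\rm all}(N)\le(\delta+1)\deg N+O(1)$. For a hypersurface of degree $d$ in $\mathbf A^n$ with $n\ge2d$, this reads*
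$$h_{\rm all}(N)\le d\deg N+O(1),$$
*and equality holds for $x_1^d+\dots+x_n^d=1$ and $\mathscr Z=\emptyset$.*
3. *If $\delta\le\iota$ and $X$ is a quadric or is general of its multidegree, then $h_{\rm all}(N)=2\deg N+O(1)$.*

The range in (3) is exact, since $m/\iota>2$ when $\delta>\iota$. The following special case refines [Bo, Corollaire 1.6].

**Corollary 1.7.** *For the quadric $q(x_1,\dots,x_n)=a$, with $q$ non-degenerate, $a\in K^\times$ and $n\ge3$, one has $h_{\rm gen}(N)=\frac{n-1}{n-2}\deg N+O(1)$. For $N$ prime to a fixed finite set, $h_{\rm all}(N)=2\deg N+O(1)$.*

Any fixed conditions at the excluded places can be imposed through the model, and the constants then depend on them. We do not determine the best constant in Theorem 1.3(3). Nor do we know whether the bound $d\deg N+O(1)$ persists for $d<n<2d$.

Section 2 shows how to avoid $\mathscr Z$ at bounded cost. Section 3 proves Theorem 1.3 by the Grauert–Mülich method, which was developed for families of curves and sections in [PRT, LRT]. Section 4 treats complete intersections. There we deform a section of the boundary with affine lines attached, an idea of Hassett and Tschinkel [HT2]. The sharp bound of Theorem 1.6(2) comes from Proposition 4.8, which produces curves of degree $\delta+1$ through every point. For interpolation by curves on general projective hypersurfaces, see [Ra].

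**Notation.** At a place $v$ we write $K_v$, $\mathscr O_v$ and $\pi_v$ for the completion, its integers and a uniformizer. The constants $C$ and $O(1)$ may change from line to line. They depend on the fixed geometric data, but not on $N$, on the class, or on the integer $r$. The minimal slope of a vector bundle is written $\mu_{\min}$.

## 2. A deformation method for effective purity

### 2.1. Families of integral points

A *family* is a $\Gamma^\circ$-morphism $M\times\Gamma^\circ\to\mathscr X$, where $M$ is a smooth irreducible complex variety which we shrink freely. It *dominates* $\mathscr X(N)$ if $M\to\mathscr X(N)$ is dominant. Integral points of bounded height form a constructible subset of a scheme of finite type, so finitely many families cover them.

We use three standard facts about a vector bundle $E$ on $\Gamma$.

- **(V1)** If $E$ is generically generated by global sections, then $h^0(E)\le\deg E+\operatorname{rk}E$.
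- **(V2)** If $N\neq0$ and $H^0(E)\to E|_N$ is onto, then $\mu_{\min}(E)\ge\deg N-1$. This is (V1) applied to the quotients of $E$.
- **(V3)** If $\mu_{\min}(E)>2g-2$, then $H^1(E)=0$. If $H^1(E)=0$, then $\mu_{\min}(E)\ge g-1$.

**Lemma 2.1.** *After shrinking, any family extends to a family of sections of a smooth separated $\mathscr Y\to\Gamma$ with $\mathscr Y|_{\Gamma^\circ}=\mathscr X$, such that:*

1. *the height varies by at most $C$ in any connected family of sections of $\mathscr Y$;*
2. *if $X$ is homogeneous, the vector fields of a fixed basis of $\mathfrak g$ have poles on $\mathscr Y$ bounded by the pullback of a divisor $B$ on $\Gamma$.*

*Here $C$ and $B$ do not depend on the family.*

*Proof.* Fix a smooth projective compactification of $X$ that maps to $\mathbf P^n_K$ and has simple normal crossing boundary. Take it equivariant in the homogeneous case. Fix a regular projective model of it over $\Gamma$, mapping to $\mathbf P^n_{\mathbf C}$, in which the boundary and the fibres over $S$ are supported on a simple normal crossing divisor $\mathscr B$.

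Let $x$ be a general member of the family and $v\in S$. If $x(v)$ lies on several components of $\mathscr B$, blow up their intersection, which lies over $v$. This lowers the sum of the contact orders of $x$ with the components at $v$. After finitely many steps, each $x(v)$ lies on a single component, which is vertical and of multiplicity one. Remove the horizontal boundary and the non-smooth locus, and replace the part over $\Gamma^\circ$ by $\mathscr X$. This gives $\mathscr Y$.

The map $\mathscr Y\dashrightarrow\mathbf P^n_{\mathbf C}$ is given by sections of a line bundle $\mathscr L$. Their base scheme lies in finitely many fibres of $\mathscr X$ and does not depend on the family. Hence $h(x)-\deg x^*\mathscr L$ is uniformly bounded, which gives (1).

Elements of $\mathfrak g$ are logarithmic vector fields on the generic fibre. On the fixed model they are therefore logarithmic along $\mathscr B$, up to poles along fixed multiples of fibres. Logarithmic fields lift to blow-ups of strata, which gives (2). ∎

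For a section $x$ of $\mathscr Y$, put $E_x=x^*T_{\mathscr Y/\Gamma}$. The space of sections agreeing with $x$ on $N$ has tangent space $H^0(E_x(-N))$ at $x$. It is smooth there if $H^1(E_x(-N))=0$.

### 2.2. Avoiding codimension two

**Proposition 2.2.** *Let $j\in\mathscr U(N)$. Let $N',N''$ be effective divisors disjoint from $N$, with $\deg N'\ge\deg N''+2g+1$. Suppose that a family of height at most $h$, whose members reduce to $j$, dominates $\mathscr X(N')$. Then there is a family of integral points of $\mathscr U$, of height at most $h+C$, that reduces to $j$ and dominates $\mathscr X(N'')$.*

We allow $N=0$ and $N''=0$.

*Proof.* Apply Lemma 2.1. By generic smoothness and (V2), a general member $x$ satisfies $\mu_{\min}(E_x(-N))\ge\deg N''+2g$. Let $M$ be a small connected étale neighbourhood of $x$ in the space of sections of $\mathscr Y$ reducing to $j$. By (V3), $M$ is smooth, and so are the maps $M\to\mathscr X(N'')$ and $M\times(\Gamma^\circ\setminus N)\to\mathscr X$.

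The preimage of $\mathscr Z$ under the second map has codimension at least 2, so it does not dominate $M$; this is the argument of [Ko1, II.3.7] and [Bo]. Over $N$, all members avoid $\mathscr Z$ because $j$ does. The height bound is Lemma 2.1(1). ∎

## 3. Homogeneous spaces under a semisimple group

In this section we prove Theorem 1.3 and Corollary 1.4.

### 3.1. Preliminary results

**Lemma 3.1.** *There are a finite set $T$, a constant $c_0$ and an irreducible algebraic family $A\subset G(K)$ containing $1$ such that:*

1. *for $\gamma\in A$, the elements $\gamma^{\pm1}$ preserve the integral points of $\mathscr X$ and raise heights by at most $c_0$;*
2. *for $N$ prime to $T$, the family $A$ acts algebraically on $\mathscr X(N)$, and no non-empty proper closed subset is stable under it.*

*Proof.* The group $G$ is quasi-split and $G(K)$ is Zariski dense. The span of the nilpotent elements of $\mathfrak g$ is thus an ideal meeting every simple factor. So $\mathfrak g$ has a basis of nilpotent elements $\xi_i$.

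The $\mathbf G_a$-actions $\exp(t\xi_i)$ extend to $\mathscr X$ outside a finite set $T_0$. Multiply the $\xi_i$ by an element of $\mathscr O(\Gamma^\circ)$ so that they become regular vector fields on $\mathscr X$ vanishing over $T_0$. Their exponential series then converge $\pi_v$-adically for $v\in T_0$. Hence $\exp(f\xi_i)$ preserves integral points for all $f\in\mathscr O(\Gamma^\circ)$.

As $\mathfrak g$ is perfect, we can write $\theta\xi_k=\sum c_{ijk}[\xi_i,\xi_j]$ with $\theta\ne0$ and $c_{ijk}$ in $\mathscr O(\Gamma^\circ)$. Let $T$ contain $T_0$, the zeros of $\theta$, and the places over which the $\xi_i$ fail to generate $T_{\mathscr X/\Gamma}$. Let $\varphi$ run through a finite set of algebra generators of $\mathscr O(\Gamma^\circ)$ containing $1$. Let $V$ be the span of $1$ and the $c_{ijk}\varphi$, and put
$$A=\Big\{\prod_i\exp(f_i\xi_i):f_i\in V\Big\}.$$
These matrices and their inverses have bounded height, whence (1).

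The vector fields on $\mathscr X(N)$ tangent to a given closed $A$-stable subset form a Lie algebra. Let $V'\subset\mathscr O_N$ be the space of $f$ such that all $f\xi_k$ belong to it. Then $1\in V'$, and the identity
$$f\theta\varphi\,\xi_k=\sum[f\xi_i,c_{ijk}\varphi\,\xi_j]$$
shows that $V'$ is stable under multiplication by each $\theta\varphi$. Since $\theta$ is a unit of the finite algebra $\mathscr O_N$, these elements generate $\mathscr O_N$. So $V'=\mathscr O_N$. The fields $f\xi_k$ span every tangent space of $\mathscr X(N)$, which proves (2). ∎

As in Chevalley's argument on groups generated by irreducible sets, we deduce:

**(G)** *If $N$ is prime to $T$ and $M$ does not dominate $\mathscr X(N)$, the image of $AM$ in $\mathscr X(N)$ has larger dimension than that of $M$.*

### 3.2. Slopes of a general integral point

**Proposition 3.2.** *For every $N'$ prime to $T$ of degree $r+2g+1$, some family of height at most $\beta(r)+C$ dominates $\mathscr X(N')$.*

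*Proof.* Take an $r$-large family of height at most $\beta(r)$. Multiplication by $A$ preserves $r$-largeness. By (G) we may thus assume, at bounded cost in height, that the family dominates $\mathscr X(N_0)$ for a fixed $N_0$ of degree $2g+2$.

Extend it by Lemma 2.1, and let $x_0$ be a general member. By (V2), $\mu_{\min}(E_{x_0})\ge2g+1$. Let $M$ be a smooth connected étale neighbourhood of $x_0$ in the space of sections of $\mathscr Y$, on which this inequality holds. The evaluation map $\mathrm{ev}:M\times\Gamma\to\mathscr Y$ is smooth.

Over a dense open $M^\circ\subset M$, the Harder–Narasimhan filtrations of the $E_x$ form a filtration by subbundles. Let $F$ be the largest proper step after which the slope drops by more than $\max(2,\deg B)$. Put $F=0$ if there is no such step. Then
$$\mu_{\min}(E_x)\ge\mu(E_x/F_x)-C.\tag{3.1}$$

We claim that the preimage $\mathfrak p\subset\mathfrak g$ of the generic fibre of $F_x$ is a subalgebra. We may assume $F\neq0$.

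On $\{x\}\times\Gamma$, the relative tangent bundle of $\mathrm{ev}$ is the kernel of $H^0(E_x)\otimes\mathscr O\to E_x$. Since $\mu_{\min}(E_x)>2g$, this kernel has minimal slope at least $-2$, by Butler [Bu, Corollary 1.3]. The derivative of $F$ along the fibres of $\mathrm{ev}$ maps it to $F_x^*\otimes E_x/F_x$, whose slopes are less than $-2$. So this derivative is zero. Locally in the analytic topology, $F$ is therefore the pullback of a unique subbundle $\mathscr F\subset T_{\mathscr Y/\Gamma}$.

The Lie bracket on $\mathscr F$, and the bracket with $\xi_i$, are $\mathscr O$-linear modulo $\mathscr F$. They pull back to global maps
$$\Lambda^2F_x\to E_x/F_x,\qquad F_x\to(E_x/F_x)(B).$$
Both vanish by comparison of slopes, the first because $\mu_{\min}(F_x)>0$. As this holds for all $x\in M^\circ$, the bundle $\mathscr F$ is involutive and $\mathfrak g$-invariant.

Let $\xi,\xi'\in\mathfrak p$. Near a general point $x(t)$, write $\xi=\eta+\zeta$ and $\xi'=\eta'+\zeta'$, with $\eta,\eta'$ in $\mathscr F$ and $\zeta,\zeta'$ vanishing at $x(t)$. Then
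$$[\xi,\xi']=[\xi,\eta']+[\eta,\xi']-[\eta,\eta']+[\zeta,\zeta']$$
has its value at $x(t)$ in $\mathscr F$. This proves the claim.

Now specialize $F$ to $x_0$ along a curve in $M$. The flat limit is a subsheaf of $E_{x_0}$ of the same rank and degree. Its generic fibre still comes from a subalgebra containing $\mathfrak g_{x_0}$, as this is a closed condition. Let $Q$ be the quotient modulo torsion, so that $\mu(Q)\le\mu(E_x/F_x)$. Largeness gives $h^0(Q)\ge r\operatorname{rk}Q$, so $\mu(Q)\ge r-1$ by (V1).

By (3.1), $\mu_{\min}(E_x)\ge r-C$ for $x\in M^\circ$. By (V3), $M$ dominates $\mathscr X(N'')$ for some $N''\le N'$ with $\deg(N'-N'')\le C$. Its image in $\mathscr X(N')$ thus has bounded codimension. Boundedly many applications of (G) finish the proof. ∎

### 3.3. Proof of Theorem 1.3

(1) Suppose that $M\to\mathscr X(N)$ is smooth. For each quotient bundle $Q$ of $x^*T_{\mathscr X/\Gamma}$, the space $T_xM$ surjects onto $Q|_N$. So $M$ is $(\deg N)$-large, which gives the lower bound. The upper bound follows from Propositions 3.2 and 2.2.

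(2) Choose $N'$ of degree $2g+1$, prime to $N$ and $T$. By Proposition 3.2, the integral points of height at most $h_0=\beta(\deg N)+C$ have dense image in $\mathscr X(N+N')$. Let $Y_k$ be the closure of the complement of the image of those of height at most $h_0+kc_0$. Then $Y_0$ is a proper closed subset, and $AY_{k+1}\subset Y_k$.

For a component $Y$ of $Y_{k+1}$, Lemma 3.1(2) gives $\dim Y<\dim\overline{AY}\le\dim Y_k$. So $Y_k$ has codimension greater than $k$. The same is true of the closed set of $j$ with $\{j\}\times\mathscr X(N')\subset Y_k$. Proposition 2.2 applies to every other $j\in\mathscr U(N)$.

(3) Since $X$ satisfies strong approximation off $S$ [CT, Théorème 3.4], the model $\mathscr X$ has an integral point. Applying (G) to it $mr$ times gives $\beta(r)\le C(r+1)$. Now take $k=m\deg N$ in (2). ∎

### 3.4. Application to simple groups

*Proof of Corollary 1.4.* View $G$ as a homogeneous space of $G\times G$. The diagonal subalgebra is maximal. For the first formula it therefore suffices to show that the integral points of height at most $h$ have dimension $\alpha h+O(1)$.

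Map the integral points to the product of the affine Grassmannians at the places of $S$. The fibres are cosets of $G(\mathbf C)$. The cell of $\lambda(\pi_v^{-1})$ has dimension $\langle2\rho,\lambda\rangle$, and its matrices have a pole of order $\|\lambda\|$. This gives the upper bound.

For the lower bound, fix $v\in S$ and let $\lambda$ be a multiple of a maximizing cocharacter. The closure of its cell parametrizes $G$-bundles trivialized outside $v$, and it contains the base point. The trivial bundle has codimension $g\dim G$ in the smooth stack of $G$-bundles. So the locus of trivial bundles in the closed cell has dimension at least $\langle2\rho,\lambda\rangle-g\dim G$. Its points come from integral points of height at most $\|\lambda\|$.

Finally, every element of the group $G(N+N')$ is a product of two elements of any dense open subset. With $\deg N'=2g+1$, Proposition 2.2 gives the bound on $h_{\rm all}$. ∎

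## 4. Smooth affine complete intersections

In this section we prove Theorems 1.5 and 1.6.

Let $F=(F_1,\dots,F_c)$ be the forms in $(x_0,x)$ that define $\overline X$. Rescaling $x$ changes heights by $O(1)$. So we may assume that $x_1,\dots,x_n$ are regular on $\mathscr X$, and that $F$ has coefficients in $\mathscr O(\Gamma^\circ)$. Let $T\subset\Gamma^\circ$ be a finite set outside which $\mathscr X$ is given by $F(1,x)=0$ and the fibres $\overline X_v,D_v$ are smooth complete intersections. Let
$$W=\{x\ne0:F(0,x)=0\}$$
be the punctured cone over $D$. It is smooth of dimension $m$.

The Jacobian matrix $\nabla F$ with respect to $x_1,\dots,x_n$ has rank $c$ everywhere on $\overline X$. Hence, for some $b$,
$$(x_0,\dots,x_n)^b\subset(F)+(c\times c\text{ minors of }\nabla F).\tag{4.1}$$
Let $\mathscr E$ be the kernel of $\nabla F:\mathscr O(1)^n\to\bigoplus\mathscr O(d_i)$ on $\overline X$. It has rank $m$ and determinant $\mathscr O(\iota)$.

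For $x\in\overline X(K)$, let $\mathscr E_x\subset x^*\mathscr O(1)^n$ be the subbundle on $\Gamma$ with generic fibre $\ker\nabla F(x)$. By (4.1), at a primitive solution in $\mathscr O_v^{n+1}$ some minor has bounded valuation, and valuation zero if $v\notin S\cup T$. Therefore
$$\deg\mathscr E_x=\iota\,h(x)+O(1).\tag{4.2}$$

Suppose a family dominates $\mathscr X(N)$, with $N\ne0$. After shrinking, its members have a constant polar divisor. Its tangent vectors at a general $x$ are then sections of $\mathscr E_x$, and they generate it generically. By (V1),
$$m\deg N\le\iota\,h(x)+O(1).\tag{4.3}$$
This is the lower bound of Theorem 1.5. From now on, $\iota\ge1$.

### 4.1. Some commutative algebra

Write $z=(z_1,\dots,z_m)$. The first lemma is a form of Tougeron's implicit function theorem.

**Lemma 4.1.** *Let $R=\mathscr O_v[[\epsilon]]$, $f\in R[x]^c$ and $p\in R^n$. Let $\Delta$ be the minor of $\nabla f(p)$ on the first $c$ columns. If $f(p)\in\epsilon\Delta^2R^c$, there is $\theta\in(\epsilon,z)R[[z]]^c$ such that $\Psi=p+(\Delta\theta,\Delta^2z)$ satisfies $f(\Psi)=0$. If $f(p)=0$, then $\theta\in(z)R[[z]]^c$.*

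*Proof.* Write $\nabla f(p)=(A\mid A')$. Taylor's formula gives
$$f(\Psi)=\Delta A\big(\theta+\operatorname{adj}(A)(f(p)/\Delta^2+A'z+Q)\big),$$
where $Q$ has order at least 2 in $(\theta,z)$. Apply the formal implicit function theorem to the last factor. ∎

Fix $\nu\ge1$ and $w\in W(K)$. A *chart at $v$* is a vector $\Phi_v\in\mathscr O_v[[\epsilon,z]][1/\pi_v]^n$ such that
$$F(\epsilon^\nu,\Phi_v)=0,\qquad\Phi_v(0,0)=w,$$
and such that the vectors $\partial\Phi_v/\partial z_i(0,0)$ span a lattice $\Lambda_v$ in $T_wW\otimes K_v$. The next lemma patches charts. A related patching of local families in two variables appears in [XX].

**Lemma 4.2.** *Let charts be given at all places. Suppose that, for almost all $v$, the chart has coefficients in $\mathscr O_v$ and $\Lambda_v$ is saturated in $\mathscr O_v^n$. Let $\Lambda$ be the vector bundle defined by the $\Lambda_v$. If $H^1(\Lambda)=0$, there are $x\in K[[\epsilon]]^n$ and $z_v\in\epsilon\mathscr O_v[[\epsilon]]^m$ with $x=\Phi_v(\epsilon,z_v)$ for all $v$.*

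*Proof.* Start from $x=w$ and $z_v=0$. Suppose $x\in K[\epsilon]^n$ satisfies $x\equiv\Phi_v(\epsilon,z_v)$ modulo $\epsilon^i$ for all $v$. As $\nabla F(0,w)$ has rank $c$, we can adjust the coefficient of $\epsilon^i$ so that $F(\epsilon^\nu,x)\equiv0$ modulo $\epsilon^{i+1}$.

Then $\Phi_v(\epsilon,z_v)-x\equiv\epsilon^i\xi_v$ modulo $\epsilon^{i+1}$, where $(\xi_v)$ is an adelic vector of $T_wW$. Since $H^1(\Lambda)=0$, we have $\xi_v=\xi-\lambda_v$ with $\xi\in T_wW$ and $\lambda_v\in\Lambda_v$. Add $\epsilon^i\xi$ to $x$, and add $\epsilon^i$ times the coordinates of $\lambda_v$ to $z_v$. The congruences now hold modulo $\epsilon^{i+1}$. ∎

### 4.2. Geometric preliminaries on the boundary

**Lemma 4.3.** *Let $D_v$ be a fibre with $v\notin S\cup T$. For each $r\geq0$ there is a free curve $f:\mathbf P^1\to D_v$ of degree at most $\frac m\iota r+C$ with $\mu_{\min}(f^*\mathscr E)\ge r$.*

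*Proof.* Write $D$ for $D_v$. We first show that $\mathscr E|_D$ is semistable for the hyperplane class.

If $m\le3$, then $D$ is a conic or a del Pezzo surface of degree 8, 4 or 3, the first being a quadric. It is Kähler–Einstein [Ti1]. The bundle $\mathscr E$ is the extension of $T_D$ by $\mathscr O$ with class proportional to $c_1(D)$. On a Kähler–Einstein Fano manifold this extension is semistable [Ti2].

If $m\ge4$, a subsheaf of rank $0<p<m$ has determinant $\mathscr O(j)$, and we need $j\le p\iota/m$. For $p=1$, the inequality $j\ge1$ would give a constant vector everywhere tangent to $W$. Then $D$ would be a cone, which it is not.

For $p\ge2$, put $q=m-p$. The bundle $\Lambda^q\mathscr E^*(\iota-j)$ has a non-zero section. The sequence
$$0\to\bigoplus\mathscr O(-d_i)\to\mathscr O(-1)^n\to\mathscr E^*\to0$$
gives it a resolution of length $q\le m-2$ by sums of line bundles. These have no cohomology in degrees $1,\dots,m-2$. So the section lifts to a sum of copies of $\mathscr O(\iota-j-q)$. Hence $j\le\iota-q\le p\iota/m$.

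Choose a free rational curve on $D$. If $D$ is a surface, choose it in the hyperplane class: a conic on the quadric, and a general tangent hyperplane section otherwise. A deformation of it passes through the generic point of $D$ over a finite extension of $\mathbf C(D)$. Following [Ko2], attach $s\ge2$ copies of the set of its conjugates to a contracted pointed line over $\mathbf C(D)$. This gives a smooth rational point on the generic fibre of the evaluation map on one-pointed stable maps. Smoothing it, we get a component $M$ of the space of free curves such that $\mathrm{ev}:M\times\mathbf P^1\to D$ has geometrically irreducible generic fibre. Its degree is $se_0$, with $e_0$ fixed.

On $\{f\}\times\mathbf P^1$, the relative tangent bundle of $\mathrm{ev}$ is an extension of $\mathscr O(2)$ by copies of $\mathscr O(-1)$. Suppose that, for general $f$, two consecutive degrees in the splitting of $f^*\mathscr E$ differ by at least 2. As in Proposition 3.2, the corresponding subbundle is constant on the fibres of $\mathrm{ev}$. It thus descends to a saturated subsheaf of $\mathscr E$. A general $f$ avoids the codimension 2 locus where this is not a subbundle, so the subsheaf destabilizes $\mathscr E$, a contradiction.

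Hence $\mu_{\min}(f^*\mathscr E)\ge\iota se_0/m-m$, and it remains to choose $s$. ∎

Fix a regular projective model $\mathscr D\to\Gamma$ of $D$, with fibres $D_v$ outside $S\cup T$. Choose it so that $y\mapsto(y,\ker\nabla F(y))$ extends to a morphism to $\mathbf P^{n-1}\times\mathrm{Gr}(m,n)$. Then $\mathscr E$ extends to a bundle on $\mathscr D$ with $y^*\mathscr E=\mathscr E_y$ for every section $y$.

**Lemma 4.4.** *Fix a section $y_0$ of $\mathscr D$ and an effective divisor $B$ supported on $T$. For each $r\geq 0$ there is an irreducible family of sections $y$, agreeing with $y_0$ on $B$ and dominating every $D_v$ with $v\notin S\cup T$, such that*
$$h(y)\le\tfrac m\iota r+C,\qquad\mu_{\min}(\mathscr E_y)\ge r.$$

*Proof.* The variety $D$ is Fano, hence rationally connected. Attach many very free vertical curves to $y_0$ and smooth the comb, fixing its restriction to $B$ ([Ko1, II.7 and IV.6], [HT1]). This gives a section $y_1$ agreeing with $y_0$ on $B$ and satisfying $H^1(y_1^*T_{\mathscr D/\Gamma}(-B-B_1))=0$, where $B_1$ is effective of degree $2g+1$. Choose $B_2$ with $H^1(\mathscr E_{y_1}(B_2))=0$.

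Fix a general place $t$, and take $f$ in $D_t$ as in Lemma 4.3. After deforming $y_1$ and $f$, we may assume that they meet. Their union is a map from the special fibre of the blow-up of $\Gamma\times\mathbf A^1$ at $(t,0)$. On this nodal curve $H^1(T_{\mathscr D/\Gamma}(-B-B_1))=0$. So it smooths to sections $y$ that agree with $y_0$ on $B$ and satisfy the same vanishing. By (V3), their deformations dominate each $D_v$. Their height is $h(y_1)+\deg f$.

Let $r$ points of $\Gamma$, with sum $N'$, specialize to distinct general points of the rational component. On the nodal curve $H^1(\mathscr E(B_2-N'))=0$. By semicontinuity and (V3), $\mu_{\min}(\mathscr E_y)\ge r-C$. Replace $r$ by $r+C$. ∎

### 4.3. A lifting criterion

Let $v\notin S\cup T$. A polynomial map $\phi:\mathbf A^1\to X_v$ of degree $e\geq1$ has a leading coefficient $\operatorname{lc}\phi\in W_v$. Call $a\in X_v$ *$e$-good* if the leading coefficients of such maps with $\phi(0)=a$ are dense in $W_v$.

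In that case, for a general $\phi$ in a dominating family, the sections of $\phi^*\mathscr E$ vanishing at $0$ generate it generically. So $\phi^*\mathscr E$ is ample. Conversely, if $\phi^*\mathscr E$ is ample, then $H^1(\phi^*\mathscr E(-2))=0$. By the Jacobian criterion, the map
$$\phi\mapsto(\phi(0),\operatorname{lc}\phi)\tag{4.4}$$
is then smooth at $\phi$, even when $v$ varies. The $e$-good points therefore form an open subset of $\mathscr X$.

**Proposition 4.5.** *Assume (WA). Let $N=\sum n_vv$ be prime to $T$, and let $j\in\mathscr X(N)$. Suppose that each $j(v)$ is $e_v$-good. For every $r\geq0$ there is a family of height at most*
$$\sum e_vn_v+\tfrac m\iota r+C$$
*that reduces to $j$ and dominates $\mathscr X(N')$, for some $N'$ of degree $r$ disjoint from $N$.*

*Proof.* **Step 1: charts at $T$.** By (WA), choose $x^0\in X(K)$ lying in $\mathscr X(\mathscr O_v)$ for all $v\in T$. Choose $l\ge1$ such that, for these $v$, every point of $X(K_v)$ congruent to $x^0$ modulo $\pi_v^l$ lies in $\mathscr X(\mathscr O_v)$.

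Let $P_0$ be a large divisor prime to $T$ that bounds the poles of $x^0$. On $x^0+H^0(\mathscr O(P_0-lT))^n$, the system $F(1,x)=0$ has $\iota\deg P_0+O(1)$ more unknowns than equations, and it has the solution $x^0$. Its solution set thus contains a curve. Expand this curve at a point at infinity as $\epsilon^{-\nu}\gamma(\epsilon)$. We obtain
$$F(\epsilon^\nu,\gamma)=0,\qquad\gamma\equiv\epsilon^\nu x^0\pmod{lT},\qquad w_0:=\gamma(0)\in W(K).$$

For $v\in T$, apply Lemma 4.1 at $\gamma$, using a minor that is non-zero at $\epsilon=0$. The points $\Psi(0,\pi_v^lz_0)$, with $z_0\in\mathscr O_v^m$, fill a neighbourhood of $w_0$ in $W(K_v)$. For $w$ in this neighbourhood,
$$\Phi_v=\Psi(\epsilon,\pi_v^l(z_0+z))$$
is a chart. It is congruent to $\epsilon^\nu x^0$ modulo $\pi_v^l$, and $\Lambda_v$ contains all tangent vectors in $\pi_v^C\mathscr O_v^n$.

Fix a large multiple $B$ of $T$ such that $w\equiv w_0\pmod B$ puts $w$ in all these neighbourhoods. This step does not depend on $N$, $j$ or $r$. Replacing $\epsilon$ by a power does not change the lattices, so we may assume that every $e_v$ divides $\nu$.

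**Step 2: choice of $w$.** Since $\iota\ge1$, free lines cover $\overline X$, and their intersections with $D$ are dense in $D$. So there is a dense open $O\subset\mathscr D$ and a family of maps $a+up$ of degree one on which $(a,p)\mapsto p$ is smooth and surjects onto the punctured cone over $O$.

Apply Lemma 4.4 to $y_0=[w_0]$ and $r+C$. Choose $y$ general, so that it meets $O$. For $v\in N$, we also arrange that the non-zero vectors over $y(v)$ are leading coefficients of maps of degree $e_v$ with $\phi(0)=j(v)$ and $\phi^*\mathscr E$ ample.

Let $P$ be a divisor supported on $S$, of degree $h(y)+\sum e_vn_v+C$, whose coefficients all exceed a large fixed constant. Let $w$ be a general section of $y^*\mathscr O(-1)(P-\sum e_vn_vv)$ agreeing with $w_0$ on $B$, viewed as a point of $W(K)$. By Riemann–Roch and Bertini, the vector $w$ has polar divisor $P$, and order exactly $e_vn_v$ at $v\in N$. Its remaining zeros outside $T$ are simple and lie at places where $y(v)\in O$.

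**Step 3: the other charts.** For $v\notin T$, write $w=\pi_v^{o}p$ with $p$ primitive. If also $v\notin S$, let $p(z)$ be formal coordinates centred at $p$ on the smooth cone over $\mathscr O_v$. There are four cases.

- *The place $v$ lies in $N$.* Lift $j$ to $a_v\in\mathscr X(\mathscr O_v)$. By smoothness of (4.4), there is $\phi\in\mathscr O_v[[z]][u]^n$ of degree $e_v$ with $F(1,\phi)=0$, $\phi(0)=a_v$ and $\operatorname{lc}\phi=p(z)$. Put
$$\Phi_v=\epsilon^\nu\phi\big(\pi_v^{n_v}\epsilon^{-\nu/e_v}\big).$$
Then $\Phi_v(0,z)=\pi_v^op(z)$, and $\Phi_v\equiv\epsilon^\nu a_v$ modulo $\pi_v^{n_v}$.
- *The place $v$ is another zero of $w$.* Lift a line with leading coefficient $p(z)$ in the same way, and put $\Phi_v=\epsilon^\nu a(z)+\pi_vp(z)$.
- *The place $v$ lies in $S$.* Apply Lemma 4.1 at $p$ to $F(\pi_v^{-o}\epsilon^\nu,\cdot)$, with denominators cleared. This is legitimate because some minor has bounded valuation and $-o$ is large. Put $\Phi_v=\pi_v^o\Psi$.
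- *Otherwise,* apply Lemma 4.1 at $w$ with a minor that is a unit.

The bundle $\mathscr E_y$ is the one whose lattice at $v$ consists of the tangent vectors in $\pi_v^{\operatorname{ord}_vw}\mathscr O_v^n$. It agrees with $\Lambda$ outside $S\cup T$, and $\Lambda\supset\mathscr E_y(-C(S+T))$. With our choice of $y$, we thus have $\mu_{\min}(\Lambda)>r+2g-2$.

**Step 4: patching.** Let $N'$ consist of $r$ distinct places of the last kind. At each of them, replace $\Phi_v(\epsilon,z)$ by $\Phi_v(\epsilon,\zeta_v+\pi_vz)$, with $\zeta_v\in\epsilon\mathbf C[[\epsilon]]^m$ arbitrary. This replaces $\Lambda$ by $\Lambda(-N')$, whose $H^1$ vanishes.

Lemma 4.2 gives $x$ such that $\epsilon^{-\nu}x$ is a $\mathbf C((\epsilon))$-point of the finite type scheme
$$\Sigma=\{x\in H^0(\mathscr O(P))^n:\ F(1,x)=0,\ \ x\equiv x^0\bmod lT,\ \ x\equiv j\bmod N\}.$$
As the $\zeta_v$ vary, $mr$ of the coordinates of its reduction modulo $N'$ run through a product of infinite subsets of $\mathbf C((\epsilon))$. So $\Sigma$ dominates $\mathscr X(N')$. The complex points of $\Sigma$ are integral points of height at most $\deg P$ that reduce to $j$. ∎

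### 4.4. Curves through an arbitrary point

In this subsection, $X$, $D$ and $W$ denote the complex fibres at a place outside $S\cup T$.

**Lemma 4.6.** *Every $a\in X$ is $e$-good for some $e$, and hence for all its multiples.*

*Proof.* Consider the constant variety over $\mathbf C(u)$, with $S=\{\infty\}$. It satisfies (WA) by [HT1]. Take as model the dilatation of $X\times\mathbf A^1$ at $(a,0)$. Proposition 4.5, with $N=0$ and $r=1$, gives a family of polynomial maps with $\phi(0)=a$ whose values at another point dominate $X$. For a general member, $\phi^*\mathscr E$ is therefore ample. For multiples, substitute a power of $u$. ∎

**Lemma 4.7.** *Let $V$ be an irreducible variety of vectors $y\in\mathbf C[u]^n$ of degree $e\ge0$ with $F(0,y)=0$, whose leading coefficients are dense in $W$.*

1. *One has $\dim V\le\iota e+m$. Consequently, for general $q\in W$, the solutions of degree $e$ with leading coefficient $q$ have dimension at most $\iota e$.*
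2. *Suppose that a general $y\in V$ has $y(0)\neq0$, and that $T_yV$ lies in a submodule of colength $\delta$ of $\ker\nabla F(0,y)\subset\mathbf C[[u]]^n$. Then $\dim V\le\iota e+m-\delta$.*

*Proof.* On an open subset of $V$, write $y=\psi y'$, with $\psi$ monic of constant degree $k$ and $y'$ nowhere zero. Tangent vectors are sections of the subsheaf
$$\mathscr O(k)\,y'+\psi\,y'^*\mathscr E\subset\mathscr O(e)^n.$$
It has rank $m$ and degree $k+\iota(e-k)\le\iota e$. The tangent vectors generate its fibre at infinity, so (V1) gives (1). In case (2) they are sections of a subsheaf of colength $\delta$. ∎

Put the origin at $a$. Then $F_i=\sum_{s=1}^{d_i}x_0^{d_i-s}F_{is}(x)$, with $F_{is}$ homogeneous of degree $s$. Let $\Theta_{is}(\epsilon,y)$ be the coefficient of $u^s$ in $F_i(\epsilon,uy(u))$. For $s\ge d_i$, its value at $\epsilon=0$ is the coefficient of $u^{s-d_i}$ in $F_i(0,y)$. A common zero of all the $\Theta_{is}$ with $\epsilon\ne0$ gives a map $\phi=uy/\epsilon$ with $\phi(0)=a$.

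**Proposition 4.8.** *If $\delta<\iota$, every point $a\in X$ is $(\delta+1)$-good.*

*Proof.* The lines through $a$ may have excess dimension, so the equations at $\epsilon=0$ may have too many solutions. We therefore work only with limits of jets from $\epsilon\ne0$.

Fix $l\ge\max(b+\delta,\ (\delta+1)\max d_i)$, with $b$ as in (4.1). Consider pairs $(\epsilon,y)$ with $\deg y<l$ and $y(0)\ne0$. Let $\mathscr R$ be the locus where $\Theta_{is}=0$ for $d_i\le s\le l$. Along its fibre $\mathscr R_0$ over $\epsilon=0$, it is smooth over $\mathbf A^1$ of relative dimension $ml+\delta$. Truncation makes $\mathscr R_0$ an iterated affine bundle over the jet space $W_\delta=W(\mathbf C[u]/u^\delta)$.

The pairs with $\epsilon\ne0$ and $F(\epsilon,uy)\equiv0$ modulo $u^{l+1}$ correspond to jets of $X$ at $a$. Their closure $J\subset\mathscr R$ is irreducible of dimension $ml+1$. Let $J_0=J\cap\mathscr R_0$.

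**Step 1: $J_0$ is non-empty.** Choose $e\ge2$ such that $a$ is $e$-good, and let $q\in W$ be general. There are solutions of $F(\epsilon,uy)=0$ with $\epsilon\ne0$, $\deg y=e-1$ and $\operatorname{lc}y=q$. By counting equations, each component of this set has dimension at least $1+\iota e-m$.

Its closure is stable under $(\epsilon,y(u))\mapsto(\lambda^e\epsilon,\lambda^{e-1}y(u/\lambda))$. It therefore meets $\epsilon=0$, in dimension at least $\iota e-m$. By Lemma 4.7(1), the part of this intersection where $y(0)=0$ has dimension at most $\iota(e-2)$. This is smaller, since $m<2\iota$. So some limit has $y(0)\ne0$, and its truncation lies in $J_0$.

**Step 2: a tangent estimate.** *Let $V\subset J_0$ be irreducible and let $y\in V$ be general. Then the image of $T_yV$ in the tangent space of $W_\delta$ lies in a $\mathbf C[u]$-submodule of colength $\delta$.*

We argue as for Thom's condition $a_f$. Take a resolution of $J$ with a prime divisor dominating $V$. At a general point of this divisor, choose coordinates $(t,z_1,z_2,\dots)$ in which it is $t=0$ and $\epsilon=t^\nu$. Restrict $y$ and the vectors $\eta_i=\partial y/\partial z_i$ to the $t$-axis. Put $R=\mathbf C[[t,u]]$ and $A=\nabla F(t^\nu,uy)$. The $\eta_i|_{t=0}$ span $T_yV$, and differentiating the equations of $J$ gives $A\eta_i\in u^lR^c$.

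Let $I$ be the ideal of maximal minors of $A$. Since $y(0)\neq0$, inclusion (4.1) gives $(t^\nu,u)^b\subset I+(u^{l+1})$. By Nakayama's lemma, $(t^\nu,u)^b\subset I$. So $Q=\operatorname{coker}A$ has finite length and is killed by $u^b$. Each $\eta_i$ is thus congruent to an element of $\ker A$ modulo $u^{l-b}$, and in particular modulo $u^\delta$.

Now $A_0=A|_{t=0}$ equals $\operatorname{diag}(u^{d_i-1})\nabla F(0,y)$. Its cokernel $Q/tQ$ has length $\delta$. Consider the exact sequence
$$\ker A\to\ker A_0\to Q\xrightarrow{\,t\,}Q\to Q/tQ\to0.$$
As $Q$ has finite length, the image of $\ker A$ has colength $\delta$ in $\ker A_0$. It therefore contains $u^\delta\ker A_0$. The tangent space of $W_\delta$ is $\ker A_0/u^\delta\ker A_0$, so the estimate follows.

**Step 3: limits of degree $\delta$.** A component of $J_0$ has codimension $\delta$ in $\mathscr R_0$. By Step 2, the closure $L$ of its image in $W_\delta$ has codimension at least $\delta$. So the component is the full preimage of $L$, and $\dim L=(m-1)\delta$. Also $L$ is a cone, because $J$ is stable under scaling $(\epsilon,y)$. Let $\overline L\subset\mathbf A^{n\delta}$ be its closure, which contains $0$.

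For general $q\in W$, consider $y=y_-+u^\delta q$ with $y_-\in\overline L$. The coefficients of $F_i(0,y)$ already vanish in degrees below $\delta$ and in the top degree. So $F(0,y)=0$ imposes $\sum(d_i-1)\delta=\delta^2$ equations, and $y_-=0$ is a solution. The solutions thus have dimension at least
$$(m-1)\delta-\delta^2=(\iota-1)\delta.$$
Those with $y(0)=0$ have dimension at most $\iota(\delta-1)$, by Lemma 4.7(1). This is smaller, since $\delta<\iota$. All the other solutions lie in $J_0$. Hence $J_0$ contains an irreducible variety $V$ of vectors of degree $\delta$ whose leading coefficients are dense in $W$.

**Step 4: leaving $\epsilon=0$.** The locus $\mathscr R'\subset\mathscr R$ where $\deg y\le\delta$ is cut out by $\sum(d_i\delta+1)$ equations in $1+n(\delta+1)$ variables. Its components have dimension at least $1+\iota\delta+m$. Near $\mathscr R_0$, the variety $\mathscr R$ is smooth and $J$ has codimension $\delta$. So a component $V'$ of $\mathscr R'\cap J$ containing $V$ has
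$$\dim V'\ge1+\iota\delta+m-\delta.$$
By the choice of $l$, all its points satisfy $F(\epsilon,uy)=0$ exactly. Step 2 and Lemma 4.7(2) show that $V'$ is not contained in $\epsilon=0$.

Its general points give maps $uy/\epsilon$ of degree $\delta+1$ through $a$, whose points at infinity are dense in $D$. Rescaling $u$ makes their leading coefficients dense in $W$. ∎

Let $C_a=\{F_{is}=0\text{ for all }i,s\}\subset\mathbf A^n$ be the cone of lines through $a$.

**Proposition 4.9.** *If $\delta\le\iota$ and $\dim C_a=\iota$, then $a$ is $2$-good.*

*Proof.* Let $q\in W$ be general and put $y=p+uq$. For $s<d_i$, the polynomial $\Theta_{is}$ is divisible by $\epsilon^{d_i-s}$, and the quotient reduces to $F_{is}(p)$ at $\epsilon=0$. Take these quotients together with the $\Theta_{is}$ for $d_i\le s<2d_i$. They form $\sum(2d_i-1)$ equations in $(\epsilon,p)$ that vanish at the origin. Their solutions have dimension at least $1+\iota-\delta$.

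At $\epsilon=0$, the equations say that $p\in C_a$ and $F(0,p+uq)=0$. Since $q\notin C_a$, a solution $p\ne0$ gives a line of $D$ through a general point, which is free. The pairs $(p,q)$ spanning free lines form a variety of dimension $\iota+m$, smooth over $p\in W$. Those with $p\in C_a$ thus have dimension at most $2\iota$. Their fibre over a general $q$ has dimension at most $2\iota-m=\iota-\delta$. So some solution has $\epsilon\ne0$. ∎

### 4.5. Proofs of the main statements

*Proof of Theorem 1.5.* The lower bound is (4.3). For the upper bound, apply Proposition 4.5 with no congruence condition and $r=\deg N+2g+1$, and then Proposition 2.2.

By Lemma 4.6, the open sets of $e!$-good points increase with $e$ and cover $\mathscr X$ outside $T$. By noetherianity, there is a single $e$ for which all these points are $e$-good. For any such $e$, Proposition 4.5 with $r=2g+1$ and Proposition 2.2 give
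$$h_{\rm all}(N)\le e\deg N+O(1)\qquad\text{for $N$ prime to $T$.}\tag{4.5}$$
This proves the theorem. ∎

*Proof of Theorem 1.6.* (1) We use a tangent hyperplane, as in [Sa, SZ, KV]. Take a $K$-point $a$ of $\mathscr U$. Take an affine linear function $\ell$, non-zero on $X$, whose order of vanishing $\tau$ at $a$ on $X$ is at least 2. Enlarge $T$ so that, outside it, $a$ is a section of $\mathscr U$, and $\ell$ is regular and has order $\tau$ at $a(v)$ in every fibre.

Choose $v\in N$. Take $j\in\mathscr U(N)$ congruent to $a$ modulo $N-v$ and otherwise general. For any lift $x$ of $j$, the function $\ell(x)$ has order exactly $\tau(n_v-1)$ at $v$, so it is non-zero. It vanishes on $\tau(N-v)$ and has at most $h(x)+O(1)$ poles. Hence
$$h_{\rm all}(N)\ge\tau\deg N-O(1).$$

(2) The upper bound follows from Proposition 4.8 and (4.5). For the Fermat hypersurface, $a=(1,0,\dots,0)$ and $\ell=x_1-1$ give $\tau=d$.

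(3) By (1), Proposition 4.9 and (4.5), it suffices to show that $\dim C_a=\iota$ for every geometric point $a$ of $X$. This property then spreads to almost all fibres. It is clear for quadrics.

For general $X$ we count parameters, as in [HRS]. Inside the tangent space at $a$, the cone $C_a$ is cut out successively by $\delta$ forms of degree at least 2, which can be chosen freely. It has excess dimension only if one of them vanishes on a component of the preceding intersection, of dimension at least $\iota+1$. That imposes at least $\binom{\iota+2}2>2\iota\ge m$ conditions. Since $a$ varies in dimension $m$, a general $X$ has no such point. ∎

Corollary 1.7 is the case $m=n-1$, $\iota=n-2$, $\delta=1$.

## References

- [AB] E. Assing, V. Blomer, *The density conjecture for principal congruence subgroups*, Duke Math. J. 173 (2024).
- [Bo] E. Boughattas, *Pureté de l'approximation forte sur le corps des fonctions d'une courbe algébrique complexe*, Manuscripta Math.; arXiv version of July 2022.
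- [Bu] D. Butler, *Normal generation of vector bundles over a curve*, J. Differential Geom. 39 (1994).
- [CT] J.-L. Colliot-Thélène, *Approximation forte pour les espaces homogènes de groupes semi-simples sur le corps des fonctions d'une courbe algébrique complexe*, Eur. J. Math. 4 (2018).
- [CZ] Q. Chen, Y. Zhu, *Strong approximation over function fields*, J. Algebraic Geom. 27 (2018).
- [dJS] A. J. de Jong, J. Starr, *Low degree complete intersections are rationally simply connected*, preprint (2006).
- [GN] A. Gorodnik, A. Nevo, *Lifting, restricting and sifting integral points on affine homogeneous varieties*, arXiv:1009.5217.
- [Ha] B. Hassett, *Weak approximation and rationally connected varieties over function fields of curves*, arXiv:1008.2711.
- [HRS] J. Harris, M. Roth, J. Starr, *Rational curves on hypersurfaces of low degree*, J. reine angew. Math. 571 (2004).
- [HT1] B. Hassett, Y. Tschinkel, *Weak approximation over function fields*, Invent. Math. 163 (2006).
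- [HT2] B. Hassett, Y. Tschinkel, *Log Fano varieties over function fields of curves*, Invent. Math. 173 (2008).
- [JK] S. Jana, A. Kamber, *On the local $L^2$-bound of the Eisenstein series*, arXiv:2210.16291.
- [Ko1] J. Kollár, *Rational curves on algebraic varieties*, Springer (1996).
- [Ko2] J. Kollár, *Rationally connected varieties over local fields*, Ann. of Math. 150 (1999).
- [KV] A. Kamber, P. Varjú, *Lifting all elements in $\mathrm{SL}_n(\mathbb Z/q\mathbb Z)$*, arXiv:2310.10269.
- [LRT] B. Lehmann, E. Riedl, S. Tanimoto, *Non-free sections of Fano fibrations*, arXiv:2301.01695.
- [PRT] A. Patel, E. Riedl, D. Tseng, *Moduli of linear slices of high degree hypersurfaces*, arXiv preprint (2020).
- [Ra] Z. Ran, *Interpolation of curves on Fano hypersurfaces*, arXiv:2201.09793.
- [Sa] N. T. Sardari, *Optimal strong approximation for quadratic forms*, arXiv:1510.00462.
- [SZ] N. T. Sardari, M. Zargar, *Optimal strong approximation for quadrics over $\mathbb F_q[t]$*, arXiv:1907.07839.
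- [Ti1] G. Tian, *On Calabi's conjecture for complex surfaces with positive first Chern class*, Invent. Math. 101 (1990).
- [Ti2] G. Tian, *On stability of the tangent bundles of Fano varieties*, Internat. J. Math. 3 (1992).
- [XX] J. Xu, Z. Xu, *Very free curves on smooth open varieties*, arXiv:2612.40710.
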